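# Gauge Mediation with Weakly Coupled Sequestering

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gauge mediation with a weak-scale gravitino generates the $\mu$ and $B_\mu$ terms at the right scale and admits neutralino dark matter, provided that supersymmetry breaking is sequestered. In four dimensions this has relied on strong conformal dynamics, with a suppression exponent that is assumed to be large. We show that sequestering occurs in a perturbative theory, supersymmetric QED with two flavors and two singlets. A finite symmetry leaves the gauge current as the only dangerous contact operator, and its $F$-term and $D$-term contributions to the soft masses cancel in the vacuum. For an arbitrary symmetric Kähler potential, the flavor-violating squared masses can be as small as $(m_{3/2}/M_{PL})^{2/5}\,m_{3/2}^2$, a few times $10^{-6}\,m_{3/2}^2$ for a TeV gravitino. We compute the leading residual masses at tree level and at one loop, and show that the vacuum is long-lived.

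## 1 Introduction

Gauge-mediated supersymmetry (SUSY) breaking (GMSB) [1] gives flavor-blind masses to squarks and sleptons. Planck-suppressed contact terms add flavor-dependent masses of order the gravitino mass $m_{3/2}$, so the gravitino is usually taken to be light. Supergravity then cannot supply the $\mu$ term, and the lightest neutralino is unstable. Shirai, Takahashi, Yanagida and Yonekura [2] observed that both difficulties disappear if the contact terms are sequestered, since $m_{3/2}$ can then be at the weak scale. Related models were studied in Refs. [3, 4].

The missing ingredient is a four-dimensional hidden sector in which enough sequestering can be demonstrated. Apart from separation in an extra dimension [5], the known mechanism is conformal sequestering [6, 7, 8]. It suppresses the contact terms by $(m_{\rm phys}/M_*)^{\beta'}$, where $m_{\rm phys}/M_*\gtrsim10^{-8}$ is the range of conformal running and $\beta'$ is the smallest slope of the beta functions. The perturbative examples of Ref. [7] have $\beta'\lesssim0.06$, which gives a factor of only about $1/3$. Refs. [2, 4] therefore use strongly coupled models and assume that the suppression is sufficient. Large exponents can be controlled when there is a higher-dimensional gravity dual [9].

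In this paper we show that neither strong dynamics nor an extra dimension is needed. We construct a renormalizable, weakly coupled hidden sector in which general contact terms give

$$
\Delta m^2_{ab}={\cal O}(\delta)\,m_{3/2}^2 ,\qquad \delta\ \text{ as small as }\ \left(\frac{m_{3/2}}{M_{PL}}\right)^{2/5},
\tag{1}
$$

where $M_{PL}\simeq2.4\times10^{18}$ GeV. This is the suppression that $\beta'=4/5$ would give over the whole range between the Planck scale and the SUSY breaking scale. To our knowledge it is the first perturbative four-dimensional model with a suppression of this strength. The price is a small hidden gauge coupling and a metastable vacuum.

Two ingredients are known. A contact term with a conserved current gives no soft mass [8, 9], up to supergravity corrections found in Ref. [10]. This is also discussed in Ref. [2]. In those works the remaining contact terms are removed by conformal dynamics or by locality in an extra dimension. It is also known that gauging a symmetry can stabilize a runaway direction, with comparable $F$- and $D$-terms [11, 12]. The new step is to use such a runaway to make the *entire* kinetic term of the SUSY breaking fields a conserved current, so that no other large contact term remains.

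In Sec. 2 we present the hidden sector and derive Eq. (1). In Sec. 3 we couple it to messengers and Higgs fields. Sec. 4 deals with the lifetime of the vacuum and with cosmology, and Sec. 5 contains our conclusions.

## 2 A model for weakly coupled sequestering

### 2.1 Two necessary conditions

Let us first see what any weakly coupled model must look like. Consider a renormalizable hidden sector with $K=\sum_iZ_iX_i^\dagger X_i$, no Fayet–Iliopoulos term, and tree-level vacuum energy $V_0=V_F+V_D=3m_{3/2}^2M_{PL}^2$. For constant visible fields $q_a$, the operator $C^i_{ab}\,q_a^\dagger q_bX_i^\dagger X_i/M_{PL}^2$ is a shift of $Z_i$. It therefore gives

$$
\Delta m^2_{ab}=3m_{3/2}^2\sum_iC^i_{ab}\,s_i,\qquad s_i\equiv\frac{\partial\ln V_0}{\partial\ln Z_i},
\tag{2}
$$

where $i$ runs over symmetry multiplets. Sequestering means that every $s_i$ is small.

Under $Z_i\to tZ_i$ at fixed fields, $V_F\to V_F/t$ and $V_D\to t^2V_D$. Since the vacuum is stationary,

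$$
\sum_is_i=\frac{2V_D-V_F}{V_0}.
\tag{3}
$$

Thus we need $V_F\simeq2V_D$.

Suppose next that there is a continuous R-symmetry with charges $r_i$. The change $Z_i\to t^{2r_i}Z_i$, $W\to t^2W$ is a field redefinition. The change $Z_i\to u^2Z_i$, $W\to u^3W$ multiplies the potential by $u^4$. Combining the two with $u=t^{-2/3}$ gives

$$
\sum_i\left(r_i-\tfrac23\right)s_i=-\tfrac43 .
\tag{4}
$$

An R-symmetry with a few charges of order one therefore forbids sequestering. For a generic superpotential we must then expect a metastable vacuum [13].

### 2.2 A hidden sector model

We take a $U(1)$ gauge theory with coupling $g$, two flavors $\phi=(\phi_1,\phi_2)^T$ and $\tilde\phi=(\tilde\phi_1,\tilde\phi_2)^T$, and two singlets $S$ and $T$. We impose the finite group $\Gamma$ generated by the transformations in Table 1.

| | $U(1)$ | $Z_4^R$ | $Z_2$ | $C$ |
|---|---|---|---|---|
| $\phi$ | $+1$ | $\sigma_3\phi$ | $\sigma_1\phi$ | $\tilde\phi$ |
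| $\tilde\phi$ | $-1$ | $-\sigma_3\tilde\phi$ | $\sigma_1\tilde\phi$ | $\phi$ |
| $S$ | $0$ | $-S$ | $S$ | $S$ |
| $T$ | $0$ | $T$ | $-T$ | $T$ |

*Table 1: Hidden fields and their transformations. The superpotential changes sign under $Z_4^R$, and the vector superfield ${\cal V}$ changes sign under $C$.*

The invariant renormalizable superpotential terms are $\tilde\phi^T\phi$, $S\tilde\phi^T\sigma_1\phi$, $T\tilde\phi^T\sigma_3\phi$, $S$, $S^3$ and $ST^2$. We keep all of them and write

$$
W=y\,\tilde\phi^T(a-S\sigma_1-T\sigma_3)\,\phi+P,\qquad
P=fS+\kappa S^3+\kappa'S\,(S^2+T^2-a^2).
\tag{5}
$$

Phase rotations make $y$, $a$ and $f$ positive. We have rescaled $T$ so that the two Yukawa couplings agree. Its kinetic coefficient is then a free positive number, which we set to one for brevity.

The coupling to supergravity and to the visible sector is

$$
{\cal L}=\int d^4\theta\,\Phi^\dagger\Phi\left(-3M_{PL}^2+K_h+N_{ab}\,q_a^\dagger q_b\right)
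+\left[\int d^2\theta\,\Phi^3\,(W+W_0+W_{\rm vis})+{\rm h.c.}\right],
\tag{6}
$$

together with the gauge kinetic terms. Here $\Phi=1+\theta^2F_\Phi$ is the compensator, and the constant $W_0$ cancels the vacuum energy. With $Q^\dagger Q\equiv\phi^\dagger e^{\cal V}\phi+\tilde\phi^\dagger e^{-\cal V}\tilde\phi$,

$$
K_h=Q^\dagger Q+S^\dagger S+T^\dagger T+\cdots,\qquad
N_{ab}=\delta_{ab}+\frac{C^Q_{ab}Q^\dagger Q+C^S_{ab}S^\dagger S+C^T_{ab}T^\dagger T}{M_{PL}^2}+\cdots .
\tag{7}
$$

The dots stand for all other operators invariant under $U(1)$ and $\Gamma$, with arbitrary flavor structure and coefficients of order one in Planck units. As is usual in sequestered models [8], we assume that the superpotential couples the two sectors only through the terms we display. The non-renormalization theorem protects this choice.

It is convenient to define

$$
v^3=\frac{2af}{g},\quad \eta_1=\frac{2a}{v},\quad \eta_2=\frac{f}{yv^2},\quad \xi=\frac{v}{M_{PL}},\quad
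b=\frac{12\kappa a^2}{f}-3,\quad k=\frac{\kappa'a^2}{f}.
\tag{8}
$$

These definitions imply

$$
g=y\,\eta_1\eta_2,\qquad \kappa=\left(1+\frac b3\right)\frac{g}{\eta_1^3}.
\tag{9}
$$

We work at fixed $b$ and $k$, in the region

$$
|b|<1,\qquad \epsilon\equiv\max(\eta_1,\eta_2,\xi)\ll1 .
\tag{10}
$$

For real couplings the first condition reads $3\kappa a^2<f<6\kappa a^2$. This window does not shrink as the sequestering is improved.

We will find $\langle\phi\rangle\simeq(v,0)$, which makes $\tilde\phi$, $S$ and $T$ heavy. With $z=\phi_2/\phi_1$, their $F$-term equations are solved by

$$
S=\frac{2az}{1+z^2},\qquad T=a\,\frac{1-z^2}{1+z^2},\qquad
\tilde\phi=\frac{(P_T+zP_S,\;P_S-zP_T)^T}{y\phi_1(1+z^2)} ,
\tag{11}
$$

where subscripts denote derivatives. Near $z=0$ we have $P_S=f+{\cal O}(z^2)$ and $P_T=4kfz+{\cal O}(z^3)$. Since $S^2+T^2=a^2$, the effective superpotential is

$$
W_{\rm eff}=gv^3\left[z+\frac b3z^3+{\cal O}(z^5)\right].
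\tag{12}
$$

Both light fields have charge $+1$, so gauge invariance forces $W_{\rm eff}$ to have degree zero in $\phi$. The $F$-term potential then falls as $1/|\phi|^2$, while the $D$-term potential is $g^2|\phi|^4/2$. In units of $g^2v^4$, and with $\rho=|\phi|^2/v^2$, their sum is

$$
\begin{aligned}
U&=\frac{(1+|z|^2)^2\,\left|1+bz^2+{\cal O}(z^4)\right|^2}{\rho}+\frac{\rho^2}{2}\\
&=\frac32+\frac32(\rho-1)^2+2|z|^2+2\,{\rm Re}(bz^2)+\cdots .
\end{aligned}
\tag{13}
$$

For $|b|<1$ there is a nondegenerate minimum at $\rho=1$, $z=0$. The scalar squared masses are $6g^2v^2$ and $2(1\pm|b|)g^2v^2$. Minimizing over $\rho$ has enforced $V_F=2V_D$, as Eq. (3) demands.

Let us show that this vacuum exists in the full theory (6). Rescale the fields as $\phi=v\hat\phi$, $\tilde\phi=\eta_2v\hat\chi$ and $(S,T)=a(\hat S,\hat T)$. Then $W=gv^3\hat W$, where

$$
2\hat W=\hat\chi^T(1-\hat S\sigma_1-\hat T\sigma_3)\hat\phi+\hat S+\frac{b+3}{12}\hat S^3+k\hat S(\hat S^2+\hat T^2-1)
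\tag{14}
$$

contains no small parameter. We replace the four heavy fields by the coordinates $t=(W_{\tilde\phi_1},W_{\tilde\phi_2},W_S,W_T)/gv^2$, so that

$$
\hat W_{\hat\chi_i}=\eta_2t_i,\qquad (\hat W_{\hat S},\hat W_{\hat T})=\tfrac12\eta_1(t_3,t_4).
\tag{15}
$$

The first pair of equations is linear in $\hat S,\hat T$, and the second is then linear in $\hat\chi$. Both determinants are proportional to $\hat\phi_1^2+\hat\phi_2^2$. Near $\hat\phi=(1,0)$, the rescaled heavy fields are thus analytic in $\hat\phi$, $t$ and $\eta_{1,2}$, and reduce to Eq. (11) at $\eta_{1,2}=0$.

Write $W_0=\omega\,gv^2M_{PL}$, and let $K=-3M_{PL}^2\ln(1-K_h/3M_{PL}^2)$ be the Einstein-frame Kähler potential. Its metric is $1+{\cal O}(\xi)$, and

$$
\frac{D_i(W+W_0)}{gv^2}=\frac{W_i}{gv^2}+\xi\,\frac{K_i}{v}\,(\omega+\xi\hat W).
\tag{16}
$$

It follows that the supergravity potential, in units of $g^2v^4$, is analytic in $\hat\phi$, $t$, $\omega$, $\eta_{1,2}$ and $\xi$, with

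$$
\frac{V}{g^2v^4}=U(\hat\phi)+|t|^2-3|\omega|^2+{\cal O}(\epsilon).
\tag{17}
$$

Fix the gauge by $\phi_1>0$. At $\epsilon=0$, the equations $\partial V=0$ and $V=0$ are solved by $\hat\phi=(1,0)$, $t=0$ and $|\omega|^2=1/2$. The Hessian is positive there, and $\partial V/\partial|\omega|\ne0$. By the implicit function theorem, a locally stable Minkowski vacuum exists for all sufficiently small $\epsilon$. It has $t={\cal O}(\epsilon)$ and, up to relative corrections of order $\epsilon$,

$$
|F_{\phi_2}|=gv^2=\sqrt2\,m_{3/2}M_{PL},\qquad [{\cal V}]_D=-g^2v^2,\qquad |F_\Phi|=m_{3/2}.
\tag{18}
$$

Here and below, $[\ ]_F$ and $[\ ]_D$ denote the $\theta^2$ and $\theta^4$ components.

### 2.3 Suppression of the contact terms

After absorbing $\Phi$ into $q_a$ and eliminating $F_q$, the contact terms give

$$
\Delta m^2=-[N]_D+[N]_F^\dagger\,N^{-1}[N]_F ,
\tag{19}
$$

together with $A$-terms of order $[N]_F$. We now bound every operator in $N$.

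The scalar and $F$ components of $\phi$ are at most of order $v$ and $gv^2$. For a heavy field both are smaller by at least a factor of order $\epsilon$, by Eq. (16) and $t={\cal O}(\epsilon)$. Moreover $gv\simeq\sqrt2\,m_{3/2}/\xi$. A monomial $O$ of degree $d$ with $n$ heavy factors therefore satisfies

$$
\frac{[O]_D}{M_{PL}^d}={\cal O}(\xi^{d-2}\epsilon^n)\,m_{3/2}^2,\qquad
\frac{[O]_F}{M_{PL}^d}={\cal O}(\xi^{d-1}\epsilon^n)\,m_{3/2}.
\tag{20}
$$

The invariant operators fall into the following classes.

- There is none with $d=1$, since $S$ and $T$ transform nontrivially under $\Gamma$.
- Those with $d\ge4$ are suppressed by $\xi^2$.
- Those with $d=3$ contain a singlet by gauge invariance, and are suppressed by $\xi\epsilon$.
- Those with $d=2$ and $n=2$ are suppressed by $\epsilon^2$.
- Those with $d=2$ and $n=1$ have the form $\tilde\phi\phi$ or its conjugate. They have no $D$ component, and their $F$ components are suppressed by $\xi\epsilon$.
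- For $d=2$ and $n=0$, the only invariant is $\phi^\dagger e^{\cal V}\phi$, because no traceless matrix commutes with both $\sigma_1$ and $\sigma_3$.

Each pair of supercovariant derivatives would cost a further factor $gv/M_{PL}=g\xi$. Since $g\le y\epsilon^2$, operators with derivatives are harmless too.

Only $\phi^\dagger e^{\cal V}\phi$ remains. Up to operators already bounded, it equals the gauge current

$$
J=\frac{\partial K_h}{\partial{\cal V}}=\phi^\dagger e^{\cal V}\phi-\tilde\phi^\dagger e^{-\cal V}\tilde\phi+(d\ge3).
\tag{21}
$$

We can now apply the Ward identity of Refs. [8, 9, 10]. Consider $\delta\phi=\alpha\phi$ and $\delta\tilde\phi=-\alpha\tilde\phi$ at fixed ${\cal V}$, where $\alpha$ is a spacetime-independent chiral superfield. The superpotential is invariant, so

$$
\delta{\cal L}=\int d^4\theta\,(\alpha+\alpha^\dagger)\,\Phi^\dagger\Phi J .
$$

A Minkowski vacuum is stationary with respect to all scalar and auxiliary fields. Hence $[\Phi^\dagger\Phi J]_F=[\Phi^\dagger\Phi J]_D=0$, that is,

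$$
[J]_F=-F_\Phi\langle J\rangle,\qquad [J]_D=|F_\Phi|^2\langle J\rangle .
\tag{22}
$$

Since $\langle J\rangle\simeq\xi^2M_{PL}^2$, this operator is also suppressed by $\xi^2$. In components, the leading terms in $[\phi^\dagger e^{\cal V}\phi]_D\simeq|F_\phi|^2-g^2|\phi|^4$ cancel. We conclude that at tree level

$$
\Delta m^2_{ab}={\cal O}(\epsilon^2)\,m_{3/2}^2,\qquad \Delta A={\cal O}(\epsilon^2)\,m_{3/2},
\tag{23}
$$

for every Kähler potential of the form (7).

The symmetry $C$ was not needed in this argument. It forbids a Fayet–Iliopoulos term, and also kinetic mixing with hypercharge, which would transmit the large hidden $D$-term [14]. The lowest holomorphic operator that regenerates the mixing is $T\tilde\phi^T\sigma_2\phi/M_{PL}^3$. With ${\cal V}$ normalized as above, it gives flavor-blind squared masses of order $\eta_1\eta_2\xi\,m_{3/2}^2$.

For $\xi\ll\eta_{1,2}$, the leading terms in Eq. (23) can be found explicitly. Stationarity with respect to a heavy scalar $h$ reads $\sum_iW_{hi}F^i=\partial V_D/\partial h$. In the rescaled variables, the right-hand side is of relative order $\eta_2^2$. To leading order, the $F$-terms are therefore tangent to the surface (11). Differentiating that equation, with $F_{\phi_1}=0$, gives

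$$
|F_S|=\eta_1\,gv^2,\qquad |F_{\tilde\phi_1}|=|1+4k|\,\eta_2\,gv^2,\qquad F_T=F_{\tilde\phi_2}=0,
\tag{24}
$$

while $\langle\tilde\phi\rangle=(0,\eta_2v)$. Using $Q^\dagger Q=J+2\tilde\phi^\dagger e^{-\cal V}\tilde\phi$, we obtain

$$
[Q^\dagger Q]_D=2\left(1+|1+4k|^2\right)\eta_2^2\,g^2v^4,\qquad
[S^\dagger S]_D=\eta_1^2\,g^2v^4,\qquad [T^\dagger T]_D=0 .
\tag{25}
$$

### 2.4 Radiative corrections and the size of the suppression

We take $\eta_2\lesssim\eta_1$. Then $\kappa a\lesssim yv$, and all heavy masses are of order $yv$. Running from $M_{PL}$ to this scale only mixes the invariant operators among themselves, so we define their coefficients at $yv$. The light multiplets have masses of order $gv$ and change the vacuum energy by a negligible fraction, of order $g^2/16\pi^2$.

The main correction comes from the heavy multiplets. Their relative mass splittings are of order $g/y\ll1$, so we may use the one-loop Kähler potential [15],

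$$
\delta K=-\frac1{32\pi^2}\,{\rm tr}\,{\cal M}^\dagger{\cal M}\left(\ln\frac{{\cal M}^\dagger{\cal M}}{\mu_R^2}-1\right),
\tag{26}
$$

where ${\cal M}$ is the field-dependent mass matrix of the canonically normalized chiral fields.

To use Eq. (2), we restore the kinetic coefficients $Z_Q$, $Z_S$ and $Z_T$. The non-anomalous rescaling $\phi\to Z_Q^{-1/2}\phi$, $\tilde\phi\to Z_Q^{1/2}\tilde\phi$ makes $\phi$ canonical and leaves $W$ unchanged. The mass matrix connecting $\tilde\phi$ to $(S,T)$ is then

$$
{\cal B}=-\left(\sqrt{x_S}\,\sigma_1\phi,\ \sqrt{x_T}\,\sigma_3\phi\right),\qquad x_{S,T}=\frac{y^2}{Z_Q^2Z_{S,T}} .
\tag{27}
$$

The entries of ${\cal M}$ that come from $P$ add terms of order $\kappa^2a^2/16\pi^2$ to $\delta K$. Their effect is a loop factor smaller than the tree-level $\eta_1^2$ term, and we drop them.

With the gauge field restored, ${\cal B}^\dagger{\cal B}$ has diagonal entries $x_SJ$ and $x_TJ$. Its off-diagonal entries have modulus $\sqrt{x_Sx_T}\,J|\nu|$, where $\nu=2\,{\rm Im}\,z/(1+|z|^2)$. Each eigenvalue occurs twice in ${\cal M}^\dagger{\cal M}$, so

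$$
\delta K=(\text{function of }J)-\frac{L\,J\nu^2}{16\pi^2}+{\cal O}(\nu^4),\qquad
L=\frac{x_Sx_T}{x_S-x_T}\ln\frac{x_S}{x_T}.
\tag{28}
$$

The first term has no $D$ component in the rigid limit, by Eq. (22). In the second, $[\nu^2]_D=2|F_z|^2=2g^2v^2$. Therefore

$$
\delta V_0=-[\delta K]_D=\frac{L}{8\pi^2}\,g^2v^4 .
\tag{29}
$$

We can check this in components at $Z_i=1$, where $L=y^2$. Let $\ell=\ln(y^2v^2/\mu_R^2)$. In the Coleman–Weinberg potential, the $D$-term masses of $\tilde\phi$ contribute $(1-\ell)\,y^2g^2v^4/8\pi^2$, and the $F$-term splittings contribute $\ell\,y^2g^2v^4/8\pi^2$. The logarithm cancels, and the sum agrees with Eq. (29).

The function $L$ is symmetric and homogeneous of degree one. At $Z_i=1$ its derivatives with respect to $\ln Z_Q$, $\ln Z_S$ and $\ln Z_T$ are thus $-2y^2$, $-y^2/2$ and $-y^2/2$. Combining this with Eqs. (18) and (25), we arrive at

$$
\Delta m^2_{ab}=-m_{3/2}^2\left(\delta_QC^Q_{ab}+\delta_SC^S_{ab}+\delta_TC^T_{ab}\right),
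\tag{30}
$$

$$
\delta_Q=4\left(1+|1+4k|^2\right)\eta_2^2+\frac{y^2}{2\pi^2},\qquad
\delta_S=2\eta_1^2+\frac{y^2}{8\pi^2},\qquad
\delta_T=\frac{y^2}{8\pi^2}.
\tag{31}
$$

The omitted terms are of order $\xi^2$, $\xi\eta_{1,2}$ and $\kappa^2\eta_1^2/16\pi^2$, or of higher order in $\epsilon$ or in loops.

The suppression factor in Eq. (1) is therefore $\delta=\max(\eta_1^2,\eta_2^2,\xi^2,y^2/16\pi^2)$. By Eqs. (9) and (18), the four small parameters obey one relation,

$$
y\,\eta_1\eta_2\,\xi^2\simeq\sqrt2\,\frac{m_{3/2}}{M_{PL}} .
\tag{32}
$$

Taking them to be of the same order gives $\delta\sim(m_{3/2}/M_{PL})^{2/5}$, which establishes Eq. (1).

| | $y$ | $\eta_1$ | $\eta_2$ | $g$ | $\kappa$ | $v$ [GeV] | $\delta_S$ | $\delta_Q$ | $\xi^2$ |
|---|---|---|---|---|---|---|---|---|---|
| I | $10^{-2}$ | $10^{-2}$ | $10^{-3}$ | $10^{-7}$ | $0.1$ | $1.8\times10^{14}$ | $2\times10^{-4}$ | $1\times10^{-5}$ | $6\times10^{-9}$ |
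| II | $10^{-3}$ | $10^{-3}$ | $2\times10^{-4}$ | $2\times10^{-10}$ | $0.2$ | $4.1\times10^{15}$ | $2\times10^{-6}$ | $4\times10^{-7}$ | $3\times10^{-6}$ |

*Table 2: Eqs. (31) and (32) evaluated for $m_{3/2}=1$ TeV and $b=k=0$. At point II the terms of order $\xi^2$ are comparable to those in Eq. (30).*

Two examples are given in Table 2. The largest coupling runs as $16\pi^2\,d\kappa^2/d\ln\mu_R\simeq108\kappa^4$ and stays below about $0.25$ up to $M_{PL}$, so both points are perturbative. For superpartners near a TeV, the strongest flavor bounds on $\Delta m^2/m^2_{\rm soft}$ are roughly $10^{-4}$ to $10^{-3}$ [16]. With $m_{\rm soft}\sim m_{3/2}$, point I is at this level and point II is well below it.

The small value of $g$ is radiatively stable. We treat $M_{PL}$ as the cutoff, and do not impose conjectured quantum-gravity restrictions on small gauge couplings.

## 3 A sequestered GMSB model and neutralino dark matter

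### Coupling to the messengers

In Ref. [2], a large anomalous dimension of the SUSY breaking field lowers the messenger mass to about $10^9$ GeV. Here a selection rule does the same.

Introduce $N_5$ pairs of messengers $\Psi,\bar\Psi$ in ${\bf5}+{\bf5}^*$, with $\Psi\bar\Psi$ even under $Z_4^R$ and odd under $Z_2$. Then $S\Psi\bar\Psi$ and $T\Psi\bar\Psi$ are both forbidden, and couplings to the hidden sector start at dimension five. We take

$$
W_{\rm mess}=\frac{\lambda_0}{M_*}\,ST\,\Psi\bar\Psi+M\,\Psi\bar\Psi .
\tag{33}
$$

Like $W_0$, the mass $M$ breaks $\Gamma$ softly. We assume that these are the only sources of explicit breaking. Non-invariant Kähler operators then carry powers of $M/M_{PL}$ or $m_{3/2}/M_{PL}$ and are negligible.

Setting $T=a$ gives the usual coupling $\lambda S\Psi\bar\Psi$, with $\lambda=\lambda_0a/M_*\ll1$. Messenger loops change the hidden vacuum energy by a fraction of order $N_5\lambda^2\eta_1^2/16\pi^2$, so they do not affect Sec. 2.

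The gauge-mediated masses are set by $\Lambda_{\rm eff}=\lambda F_S/M$. For $b=0$, Eqs. (9), (18) and (24) give

$$
\begin{aligned}
M&=2^{-1/4}\lambda_0\sqrt{\frac{\eta_1}{\kappa}}\;\frac{(m_{3/2}M_{PL})^{3/2}}{M_*\Lambda_{\rm eff}}\\
&\simeq10^9\,{\rm GeV}\times\lambda_0\left(\frac{\eta_1/\kappa}{0.1}\right)^{1/2}
\left(\frac{10^{16}\,{\rm GeV}}{M_*}\right)\left(\frac{10^5\,{\rm GeV}}{\Lambda_{\rm eff}}\right)\left(\frac{m_{3/2}}{100\,{\rm GeV}}\right)^{3/2}.
\end{aligned}
\tag{34}
$$

Both the size and the dependence on $m_{3/2}$, $M_*$ and $\Lambda_{\rm eff}$ agree with the relation that Ref. [2] obtained from $\gamma_S=2$ at strong coupling.

### The $\mu$ and $B_\mu$ terms

Let $Z_4^R$ multiply the quark and lepton superfields by $i$ and leave the Higgs doublets invariant, as in Ref. [17]. A bare $\mu$ term is then forbidden. The coupling $SH_uH_d$ is absent by our assumption on the superpotential. Following Refs. [2, 18], we include

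$$
K\supset c\,H_uH_d+{\rm h.c.},\qquad W\supset c'\,\frac{W_0}{M_{PL}^2}H_uH_d .
\tag{35}
$$

Since $F_\Phi\simeq W_0^*/M_{PL}^2$, the result of Ref. [2] applies:

$$
\mu=(c+c')F_\Phi^*,\qquad B_\mu=(c'-c)\,|F_\Phi|^2 .
\tag{36}
$$

A dependence of $c$ on hidden fields gives corrections of order $\delta$, by the analysis of Sec. 2. Thus $\mu$ and $B_\mu/\mu$ are of order $m_{3/2}$, while the flavor-violating masses obey Eq. (1). The relative phase between $B_\mu/\mu$ and the gaugino masses remains free, as it does in Ref. [2].

### Relic density

At the messenger scale, the soft terms are the gauge-mediated and anomaly-mediated ones together with Eq. (36), up to corrections of order $\delta$. These are the boundary conditions for which Ref. [2] found $\Omega h^2\simeq0.1$ from stau coannihilation, with $N_5=3$ and $M=10^9$–$10^{10}$ GeV. In the present model they follow from a perturbative calculation.

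We have not recomputed the relic density. That spectrum predates the Higgs discovery, and Ref. [4] found that a 125 GeV Higgs boson with the right neutralino abundance calls for a Higgs–messenger coupling. The analysis of Sec. 2 does not depend on the messenger content, so it also supplies the sequestering assumed there for $m_{3/2}=1$ TeV. Whether a given visible spectrum passes present collider and direct-detection limits is a separate question.

## 4 Cosmology

The model has supersymmetric vacua, for example at $\phi=\tilde\phi=0$ and $P_S=P_T=0$. Some fields need to move only a distance of order $\epsilon v$ to change appreciably, so we should check that tunneling is slow. We bound the hidden-sector bounce action in the rigid limit, by an argument of the type used in Ref. [19].

Let $\Delta$ be the distance of $\phi$ from the gauge orbit of its vacuum value. There is a number $r>0$, independent of $g$ and of small $\eta_{1,2}$, such that $V\ge V_0$ whenever $\Delta\le rv$, for any values of the heavy fields. To see this, choose $r$ so that the Hessian of $U$ is positive throughout this neighborhood. If $|t|^2\ge2$, then $V\ge2g^2v^4>V_0$. On the compact set $|t|^2\le2$, the function $V/g^2v^4$ tends to $U+|t|^2$ together with its derivatives as $\eta_{1,2}\to0$. It is therefore convex there, and its stationary point is its minimum.

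Since $V\ge0$ everywhere, it follows that

$$
V-V_0\ \ge\ -V_0\,\frac{\Delta^4}{(rv)^4}
\tag{37}
$$

on the whole field space.

For a bounce, let $I_K$ be the scalar gradient action and $I_V=\int d^4x\,(V-V_0)$. The gauge-field action is non-negative and scale invariant. Stationarity under dilatations gives $I_V=-I_K/2$, so the total action obeys $S_E\ge I_K/2$. Because $\Delta$ is a gauge-invariant distance, $|\partial\Delta|\le|D\phi|$. The four-dimensional Sobolev inequality [20],

$$
\int\Delta^4\le\frac{3}{32\pi^2}\left[\int(\partial\Delta)^2\right]^2,
$$

then gives

$$
\frac{I_K}{2}\le\frac{V_0}{(rv)^4}\,\frac{3}{32\pi^2}\,I_K^2,
\qquad\text{and hence}\qquad
S_E\ge\frac{8\pi^2r^4v^4}{3V_0}\simeq\frac{16\pi^2r^4}{9g^2}.
\tag{38}
$$

For $g\le10^{-7}$, even $r=10^{-3}$ would give $S_E>10^3$. The small coupling that produces sequestering thus also makes the vacuum cosmologically stable. The messenger mass varies with $z$ by a fraction of order $|z|\Lambda_{\rm eff}/gv$. The messengers therefore stay massive near the vacuum for $\Lambda_{\rm eff}\lesssim gv$, which holds at both points of Table 2 for $\Lambda_{\rm eff}\sim10^5$ GeV.

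We add two qualitative remarks on the early universe. First, the lightest hidden scalars have masses of order $gv$, about $10^6$–$10^7$ GeV in Table 2. If the hidden sector starts in our vacuum and the Hubble scale of inflation is well below $gv$, we expect it to remain there, with any domain walls of $\Gamma$ inflated away. Second, the thermal gravitino abundance still bounds the reheating temperature, as discussed in Ref. [2]. High-scale inflation would require a separate analysis.

## 5 Conclusions

We have shown that SUSY breaking can be sequestered in a renormalizable, weakly coupled theory in four dimensions. The light hidden fields form one irreducible multiplet with a common $U(1)$ charge. Their only contact operator at order $1/M_{PL}^2$ is then the gauge current, whose contribution to the soft masses cancels in the vacuum. The remaining effects are bounded by Eq. (23) at tree level, and their leading terms, including one loop, are given by Eqs. (30) and (31).

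For a TeV gravitino the suppression reaches a few times $10^{-6}$, compared with about $1/3$ in the calculable conformal models of Ref. [7]. This removes the assumption about strong dynamics from gauge mediation with a heavy gravitino. The supergravity origin of $\mu$ and $B_\mu$, the stable neutralino and the low messenger scale of Ref. [2] are all retained.

The mechanism is limited by Eq. (32). For $m_{3/2}\sim100$ TeV it gives $\delta\sim10^{-5}$, short of the $10^{-6}$ to $10^{-7}$ needed for pure anomaly mediation [8]. We have also not explained the origin of the small coupling $g$ or of the mass parameters.
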